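\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{pf}[1][Proof]
      {\medskip\noindent{\bf #1.}\hspace{1mm}}
      {\hfill$\Box$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cut}[1]{\|#1\|_{\Box}}
\newcommand{\disc}{\mathrm{disc}_p}
\newcommand{\CH}{\mathcal{C}_H(r)}

\title{Optimal bounds for the quasi-randomness of balanced cut properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is quasi-random if every large set of its vertices spans about as many edges as it would in a random graph. Huang and Lee proved that, for $k\ge3$, a graph is quasi-random as soon as every balanced cut is crossed by the expected number of copies of $K_k$. Recently, Wang, Wang and Yue extended this to all graphs $H$ with at least two edges. These proofs use the regularity lemma or graph limits, and give at best a tower-type relation between the error $\delta$ in the counts and the error $\varepsilon$ in the edge distribution. In this paper we determine the optimal relation for every $H$. For cliques it is $\delta=\Theta(\varepsilon^2)$ when the edge density is prescribed, as in the theorem of Huang and Lee, and $\delta=\Theta(\varepsilon^3)$ when it is not. The first relation holds whenever $H$ has two incident edges. In the second, the exponent $3$ is in general replaced by an explicitly defined integer. This integer can change with the density, and we show that it can be arbitrarily large.
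\end{abstract}

\section{Introduction}

Many properties of the random graph $G(n,p)$ turn out to be equivalent to each other when they are imposed on a deterministic graph. This phenomenon was discovered by Thomason \cite{Tho} and by Chung, Graham and Wilson \cite{CGW}, and the graphs which have these properties are called \emph{quasi-random}. The most basic of the properties is the uniform distribution of edges. For a real $p\in(0,1)$ and an $n$-vertex graph $G$, put
\[ \disc(G)=\frac1{n^2}\max_{U\subset V(G)}\Big|e(U)-\frac p2|U|^2\Big|, \]
where $e(U)$ is the number of edges inside $U$. We say that $G$ is \emph{$\varepsilon$-close to being $p$-quasi-random} if $\disc(G)\le\varepsilon$. A property of $G(n,p)$ is quasi-random if for every $\varepsilon>0$ there is a $\delta>0$ such that all large graphs satisfying it up to an error $\delta$ have $\disc(G)\le\varepsilon$. Once a property is known to be quasi-random, one would like to know how $\delta$ depends on $\varepsilon$.

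A well-studied example is the property that every vertex subset contains the expected number of copies of a fixed nonempty graph $H$. Simonovits and S\'os \cite{SS} showed that it is quasi-random by means of the regularity lemma. Conlon, Fox and Sudakov \cite{CFS} obtained a linear dependence for cliques and a polynomial one in general, and Yue \cite{Yue} recently proved that the dependence is linear for every $H$.

Here we consider the same problem for copies of $H$ which cross a cut. A \emph{balanced $r$-cut} of $G$ is a partition of $V(G)$ into $r$ sets of size $\lfloor n/r\rfloor$ or $\lceil n/r\rceil$. A copy of $H$ \emph{crosses} the cut if its vertices lie in distinct parts. Copies are labelled and need not be induced, and $(r)_k=r(r-1)\cdots(r-k+1)$.

\begin{dfn}
Let $H$ be a graph with $k$ vertices and $m$ edges, let $r\ge k$, and fix $p\in(0,1)$. An $n$-vertex graph is \emph{$\delta$-close to satisfying the balanced cut property $\CH$} if each of its balanced $r$-cuts is crossed by $p^m(r)_k(n/r)^k\pm\delta n^k$ copies of $H$.
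\end{dfn}

Chung and Graham \cite{CG} found that $\mathcal{C}_{K_2}(2)$ is not quasi-random, although its analogue for two parts of unequal sizes is. Shapira and Yuster \cite{SY} proved that clique counts across unbalanced cuts are quasi-random. Both they and Janson \cite{Jan} asked about balanced cuts, and Huang and Lee gave the answer.

\begin{thm}[\cite{HL}]\label{thm_HL}
Let $p\in(0,1)$ and $r\ge k\ge3$. For each $\varepsilon>0$ there is a $\delta>0$ such that every large graph $G$ of density $p$ which is $\delta$-close to satisfying $\mathcal{C}_{K_k}(r)$ has $\disc(G)\le\varepsilon$.
\end{thm}

Huang and Lee asked what happens for other graphs $H$. Janson and S\'os \cite{JS} removed the assumption on the density, reduced the question to an algebraic problem, and solved it for regular graphs and stars, among others. They conjectured that two edges in $H$ always suffice, and this was confirmed by Wang, Wang and Yue.

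\begin{thm}[{\cite[Theorem 1.5]{WWY}}]\label{thm_WWY}
Let $p\in(0,1)$, and let $H$ have $k$ vertices and at least two edges. For each $\varepsilon>0$ there is a $\delta>0$ such that every large graph $G$ which is $\delta$-close to satisfying $\mathcal{C}_H(k)$ has $\disc(G)\le\varepsilon$.
\end{thm}

The proof of Theorem \ref{thm_HL} gives a tower-type bound on $1/\delta$, and the proofs in \cite{JS,WWY} pass to graph limits and give no explicit bound. We are not aware of a better estimate for any $H$. Our first result is the optimal form of Theorem \ref{thm_HL}, both with and without the assumption on the density.

\begin{thm}\label{thm_clique}
Let $p\in(0,1)$ and $r\ge k\ge3$. There is a constant $C$ such that every $n$-vertex graph $G$ which is $\delta$-close to satisfying $\mathcal{C}_{K_k}(r)$ has $\disc(G)\le C(\delta+1/n)^{1/3}$. If moreover $G$ has density $p$, then $\disc(G)\le C(\delta+1/n)^{1/2}$. Neither exponent can be increased.
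\end{thm}

For a general graph $H$, the answer is expressed through the following polynomial, which comes from the algebraic reduction in \cite{JS}. For reals $s,v\ge0$, let
\begin{equation}\label{eq_Lambda}
\Lambda_{s,v}(q)=\sum_{A\subset V(H)}q^{|A|}(1-q)^{k-|A|}\,s^{e_H(A,V(H)\setminus A)}\,v^{e_H(A)}=1+\sum_{j=1}^kc_j(s,v)\,q^j,
\end{equation}
where $0^0=1$. Thus $p^m\Lambda_{s,v}(q)$ is the density of $H$ in a random graph in which a $q$-fraction of the vertices are special, and a pair with $0$, $1$ or $2$ special vertices is an edge with probability $p$, $ps$ or $pv$.

\begin{dfn}\label{dfn_kappa}
The \emph{exponent} $\kappa(H,p)$ is the least integer $\kappa\ge2$ for which the system $c_2(s,v)=\cdots=c_\kappa(s,v)=0$ has no solution with $s,v\in[0,1/p]$ and $s\ne1$.
\end{dfn}

We will see that $3\le\kappa(H,p)\le k$ whenever $H$ has at least two edges. The following is our main theorem.

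\begin{thm}\label{thm_main}
Let $p\in(0,1)$, let $H$ have $k$ vertices and at least two edges, let $r\ge k$, and put $\kappa=\kappa(H,p)$. There are constants $C,c>0$ such that the following holds for every $n$-vertex graph $G$ which is $\delta$-close to satisfying $\CH$.
\begin{itemize}
\item[(i)] $\disc(G)\le C(\delta+1/n)^{1/\kappa}$.
\item[(ii)] If $H$ has a vertex of degree at least two and $e(G)=p\binom n2\pm\delta n^2$, then $\disc(G)\le C(\delta+1/n)^{1/2}$.
\end{itemize}
Both bounds are tight. For every small $\delta>0$ and every $n$ large in terms of $\delta$, there are graphs satisfying the respective hypotheses with $\disc(G)\ge c\delta^{1/\kappa}$ in (i), and with $\disc(G)\ge c\delta^{1/2}$ and $e(G)=\lfloor p\binom n2\rfloor$ in (ii).
\end{thm}

If $H$ has maximum degree one, then the cut property itself determines the density up to $O(\delta+1/n)$ (see Lemma \ref{lem_defect}), so nothing is gained by prescribing it. In view of Yue's theorem, one might expect a single exponent to work in (i) for all $H$. This is false.

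\begin{thm}\label{thm_values}
Let $p\in(0,1)$.
\begin{itemize}
\item[(i)] If $H$ has at least two edges, and is a clique or has maximum degree one, then $\kappa(H,p)=3$.
\item[(ii)] Let $s_0=3.8216\ldots$ be the real root of $s^3-3s^2-12$. Then $\kappa(K_{1,3},p)$ equals $4$ if $p\le1/s_0$, and equals $3$ otherwise.
\item[(iii)] For every integer $J$ there is a graph $H$ with at least two edges and $\kappa(H,p)>J$.
\end{itemize}
\end{thm}

Theorem \ref{thm_clique} follows from Theorems \ref{thm_main} and \ref{thm_values}(i). Our overall plan is the one Yue \cite{Yue} used for hereditary counts: the qualitative theorem is applied once, with a fixed accuracy, and the rate comes from a local analysis. The local problem here is of a different nature, because balanced cuts do not detect irregular degrees to first order.

Section \ref{sec_prelim} translates the cut property into a statement about weighted graphs. Section \ref{sec_base} treats the base case in which all degrees are nearly equal. In Section \ref{sec_general} we bound the number of vertices of atypical degree and prove Theorem \ref{thm_main}. Theorem \ref{thm_values} is proved in Section \ref{sec_values}, and we finish with some remarks and a question.

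\section{Preliminaries}\label{sec_prelim}

Until the end of Section \ref{sec_general}, we fix $p$, $r$ and a graph $H$ on $[k]$ with $m\ge2$ edges and degrees $d_1,\ldots,d_k$. Implicit constants depend only on $H$, $p$ and $r$. Every finite set carries the uniform probability measure, and $\E$ denotes the average with respect to it.

\subsection{Kernels and the cut norm}

For a real function $F$ on a product $X_1\times\cdots\times X_j$ of finite sets, let
\[ \cut{F}=\max_{|f_1|,\ldots,|f_j|\le1}\big|\E\,F(x_1,\ldots,x_j)f_1(x_1)\cdots f_j(x_j)\big|. \]
The maximum is attained by $\pm1$-valued functions, and for $j=1$ it equals $\E|F|$. Averaging over a variable or adding a dummy variable does not increase this norm. Restricting a variable to a subset of measure $\mu$ increases it by a factor of at most $1/\mu$.

A \emph{kernel} on a finite set $V$ is a symmetric function $W:V^2\to\mathbb{R}$. All our kernels are bounded by $O(1)$. We write $\deg(x)=\E_yW(x,y)$. The \emph{kernel of a graph} $G$ is its adjacency matrix divided by $p$. It is standard that this kernel satisfies $\cut{W-1}=\Theta(\disc(G))$.

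We often use the \emph{counting lemma} (see \cite{Lov}) in the following form. Consider a product of functions of one or two variables in which $R(x_a,x_b)$ is the only factor involving both $x_a$ and $x_b$. Then the cut norm of the product is at most $\cut{R}$ times the product of the supremum norms of the other factors, as one sees by fixing all the other variables. Consequently, in a product of bounded functions over the edges and vertices of a graph, replacing $W$ by $W'$ on some edges causes an error of $O(\cut{W-W'})$ in the cut norm.

\subsection{The defect of a kernel}

For a kernel $W$, let
\[ \Psi(x_1,\ldots,x_k)=\frac1{k!}\sum_{\pi\in S_k}\ \prod_{ab\in E(H)}W(x_{\pi(a)},x_{\pi(b)}). \]
Let $\Psi_j(x_1,\ldots,x_j)$ be the average of $\Psi$ over its last $k-j$ variables, and let $t(W)=\Psi_0$ be the density of $H$ in $W$. To \emph{centre} a function in a variable is to subtract its average over that variable. Centring $\Psi_j$ in all its variables and rescaling, we define
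\[ D_jW=\binom kj\sum_{I\subset[j]}(-1)^{j-|I|}\Psi_{|I|}(x_I),\qquad \Delta(W)=\max_{2\le j\le k}\cut{D_jW}. \]
We call $\Delta(W)$ the \emph{defect} of $W$. Inclusion--exclusion gives $\Psi=\sum_{I\subset[k]}\binom{k}{|I|}^{-1}D_{|I|}W(x_I)$. Hence the function $h=\Psi_1-t(W)$, which has average zero, satisfies
\begin{equation}\label{eq_additive}
\cut{\Psi-t(W)-h(x_1)-\cdots-h(x_k)}=O(\Delta(W)).
\end{equation}

\begin{lemma}\label{lem_basic}
(i) For kernels $W,W'$ on the same set, $|t(W)-t(W')|$ and $|\Delta(W)-\Delta(W')|$ are $O(\cut{W-W'})$.

(ii) If $W'$ is the restriction of $W$ to a set $V'$ of measure at least $1/2$, then $\Delta(W')=O(\Delta(W))$.
\end{lemma}
\begin{pf}
Part (i) follows from the counting lemma. For (ii), note that \eqref{eq_additive} remains true after restriction to $(V')^k$, and that centring in two variables annihilates $t(W)+\sum_ih(x_i)$.
\end{pf}

The next lemma says that the cut property forces $\Psi$ to be nearly additive. Qualitative statements of this kind were proved in \cite{SY,JS,HHL}; we need one with a linear error. As in those papers and in \cite{HL}, the idea is to perturb a cut.

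\begin{lemma}\label{lem_defect}
Let $G$ be an $n$-vertex graph which is $\delta$-close to satisfying $\CH$, let $W$ be its kernel, and put $\delta'=\delta+1/n$. Then $t(W)=1+O(\delta')$ and $\Delta(W)=O(\delta')$.
\end{lemma}
\begin{pf}
Consider the symmetric multilinear form $T(f_1,\ldots,f_k)=\E\,\Psi\prod_if_i(x_i)$. Let $\bar T(f_1,\ldots,f_r)$ be the average of $T(f_{i_1},\ldots,f_{i_k})$ over all sequences of distinct indices in $[r]$. The hypothesis says that
\begin{equation}\label{eq_frac}
\bar T(f_1,\ldots,f_r)=1+O(\delta')
\end{equation}
when the $f_i$ are the indicator functions of a balanced cut.

We claim that \eqref{eq_frac} also holds if $f_i\ge0$, $\sum_if_i=1$, $\E f_i=1/r$, and all $f_i$ are constant on the cells of a partition of $V(G)$ into at most $2^k$ cells. Choose nonnegative integers $n_{P,i}=f_i(P)|P|+O(1)$ with $\sum_in_{P,i}=|P|$ for each cell $P$, and with $\sum_Pn_{P,i}\in\{\lfloor n/r\rfloor,\lceil n/r\rceil\}$ for each $i$. Splitting every cell uniformly at random into sets of these sizes gives a balanced cut. The probability that distinct vertices $x_1,\ldots,x_k$ fall into the parts $i_1,\ldots,i_k$ is $\prod_af_{i_a}(x_a)+O(\sum_a1/|P(x_a)|)$, where $P(x)$ is the cell of $x$. As $\E_x\,1/|P(x)|\le2^k/n$, the claim follows by taking expectations.

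Let $\varphi$ take at most $2^k$ values, with $|\varphi|\le1$ and $\E\varphi=0$. Write $T_j(\varphi)=T(\varphi,\ldots,\varphi,1,\ldots,1)$, with $j$ copies of $\varphi$. For $|\tau|\le1/r$, apply \eqref{eq_frac} to $f_i=(1+\tau\xi_i\varphi)/r$, where $\xi=(1-r,1,\ldots,1)$. The average of $\xi_{i_1}\cdots\xi_{i_j}$ over distinct indices is $\frac jr(1-r)+1-\frac jr=1-j$. Therefore
\[ \sum_{j=0}^k\binom kj(1-j)T_j(\varphi)\,\tau^j=1+O(\delta')\qquad\text{for all }|\tau|\le1/r. \]
All norms on the polynomials of degree at most $k$ are equivalent, so $t(W)=1+O(\delta')$ and $T_j(\varphi)=O(\delta')$ for $j\ge2$.

Finally, $\cut{D_jW}=\binom kj|T(\varphi_1,\ldots,\varphi_j,1,\ldots,1)|$, where each $\varphi_i$ is some $\pm1$-valued function minus its average. By polarization,
\[ T(\varphi_1,\ldots,\varphi_j,1,\ldots,1)=\frac1{2^jj!}\sum_{\sigma\in\{\pm1\}^j}\sigma_1\cdots\sigma_j\,T_j(\sigma_1\varphi_1+\cdots+\sigma_j\varphi_j). \]
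Each argument on the right has average zero, is bounded by $2j$ and takes at most $2^j$ values. Thus the sum is $O(\delta')$ for $j\ge2$.
\end{pf}

\subsection{Kernels with two types}

Let $a_i=a_i(s,v)$ be the average of $s^{e_H(A,V(H)\setminus A)}v^{e_H(A)}$ over all $i$-element sets $A\subset V(H)$. Expanding \eqref{eq_Lambda} gives
\begin{equation}\label{eq_cj}
c_j=\binom kj\sum_{i=0}^j(-1)^{j-i}\binom jia_i .
\end{equation}
So $c_2=\cdots=c_j=0$ if and only if $a_0=1,a_1,\ldots,a_j$ is an arithmetic progression. In particular,
\begin{equation}\label{eq_c2}
c_1=\sum_a(s^{d_a}-1),\qquad c_2=\sum_{a<b}(s^{d_a}-1)(s^{d_b}-1)+(v-s^2)\sum_{ab\in E(H)}s^{d_a+d_b-2}.
\end{equation}
It is proved in \cite[Section 3]{WWY} that if $m\ge2$, $s,v\ge0$, and $a_0,\ldots,a_k$ is an arithmetic progression, then $s=v=1$. Hence $\kappa(H,p)$ is well defined and at most $k$. For $s$ close to $1$, the equation $c_2=0$ has a solution $v$ close to $1$, and so $\kappa(H,p)\ge3$.

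\section{Base case - Almost Regular Kernels}\label{sec_base}

In this section we deal with kernels in which every degree is close to $1$. There are two steps. First we replace the kernel by one which is close to $1$ at every point, at a cost proportional to the defect. Then we solve the equation $D_2W=0$ in terms of the degrees and substitute the solution into $D_3W$. The leading term of the result is cubic in the degree deviation, and its coefficient is never zero.

\begin{thm}\label{thm_base}
There are constants $\eta,c>0$ with the following property. Let $W$ be a kernel with values in $[0,1/p]$ such that $\cut{W-1}\le\eta$ and $|\deg(x)-1|\le\eta$ for all $x$, and let $u=\E W$. Then $\cut{W-u}=O(\Delta(W)^{1/3})$. If $H$ has a vertex of degree at least two, then also
\[ t(W)\ge u^m+c\cut{W-u}^2-O(\Delta(W)). \]
\end{thm}

For the first step we apply one correction twice. A double correction, of a different kind, also appears in \cite{Yue}.

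\begin{lemma}\label{lem_smooth}
Let $0<\eta\le1$, and let $W$ be a kernel with values in $[0,1/p]$ such that $\cut{W-1}\le\eta$ and $|\deg(x)-1|\le\eta$ for all $x$. Then there is a kernel $W_2$ with $\|W_2-1\|_\infty=O(\eta)$ and $\cut{W_2-W}=O(\Delta(W))$.
\end{lemma}
\begin{pf}
Put $W_1=W-D_2W/m$ and $W_2=W_1-D_2W_1/m$. We have $\cut{W_1-W}\le\Delta(W)$, so $\Delta(W_1)=O(\Delta(W))$ by Lemma \ref{lem_basic}. It follows that $\cut{W_2-W}=O(\Delta(W))$.

For distinct $a,b\in[k]$, let $t_{ab}(x,y)$ be the average of $\prod_{ij\in E(H)\setminus\{ab\}}W(x_i,x_j)$ subject to $x_a=x$ and $x_b=y$. Summing over ordered pairs,
\[ \binom k2\Psi_2(x,y)=\frac12\,W(x,y)\sum_{(a,b):\,ab\in E(H)}t_{ab}(x,y)+\frac12\sum_{(a,b):\,ab\notin E(H)}t_{ab}(x,y). \]
If all of $t_{ab}$, $\Psi_1$ and $\Psi_0$ were equal to $1$, then $D_2W$ would equal $m(W-1)$. Hence, for any bounded kernel $W$,
\begin{equation}\label{eq_smooth}
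|W_1(x,y)-1|=O\Big(\sum_{a\ne b}|t_{ab}(x,y)-1|+\|\Psi_1-1\|_\infty\Big).
\end{equation}

Fix $x$, and regard the factors which involve $x$ as functions of one variable. By the counting lemma, all other factors can be replaced by $1$ at a cost of $O(\eta)$. This gives $\Psi_1(x)=\frac1k\sum_a\deg(x)^{d_a}+O(\eta)=1+O(\eta)$. It also gives, for $|f|\le1$,
\[ \E_y\,f(y)t_{ab}(x,y)=\deg(x)^{d}\,\E f+O(\eta)=\E f+O(\eta), \]
where $d$ is the number of neighbours of $a$ other than $b$. Thus $\E_y|t_{ab}(x,y)-1|=O(\eta)$, and \eqref{eq_smooth} yields
\begin{equation}\label{eq_rows}
\E_y|W_1(x,y)-1|=O(\eta)\qquad\text{for every }x.
\end{equation}

Now form $t_{ab}$ and $\Psi_1$ from $W_1$ instead of $W$. Each of their factors contains a variable over which we average, so by \eqref{eq_rows} they equal $1+O(\eta)$ at every point. Applying \eqref{eq_smooth} to $W_1$ gives $\|W_2-1\|_\infty=O(\eta)$.
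\end{pf}

The cubic coefficient depends only on the degree sequence of $H$. Put
\[ \sigma_2=\sum_{a<b}d_ad_b,\qquad \sigma_3=\sum_{a<b<c}d_ad_bd_c,\qquad \sigma'=\sum_{ab\in E(H)}\ \sum_{c\ne a,b}d_c=2m^2-\sum_ad_a^2. \]

\begin{claim}\label{claim_cubic}
$\sigma_3<\sigma_2\sigma'/m$.
\end{claim}
\begin{pf}
Let $P_i=\sum_a(d_a/2m)^i$. We have $P_1=1$ and $d_a\le m$, so $P_3\le P_2/2$ and $P_2\le1/2$. The last inequality is strict, since otherwise $H$ would have only two vertices of positive degree. By Newton's identities,
\[ \frac{\sigma_3}{(2m)^3}=\frac{1-3P_2+2P_3}6\le\frac{1-2P_2}6<\frac{(1-P_2)(1-2P_2)}2=\frac{\sigma_2\sigma'/m}{(2m)^3}. \]
\end{pf}

\begin{lemma}\label{lem_local}
There are constants $\eta,c>0$ such that every kernel $W$ with $\E W=1$ and $\|W-1\|_\infty\le\eta$ has $\cut{W-1}=O(\Delta(W)^{1/3})$. If $H$ has a vertex of degree at least two, then also $t(W)\ge1+c\cut{W-1}^2-O(\Delta(W))$.
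\end{lemma}
\begin{pf}
We take $\eta$ sufficiently small; the implicit constants below do not depend on it. Let
\[ g=\deg-1,\qquad \gamma=\E|g|,\qquad w=|g|+\gamma. \]
Then $\E g=0$, $w\le2\eta$, and $\E w=2\gamma\le2w(x)$ for every $x$. Call a kernel \emph{centred} if all its degrees are zero. For a centred kernel $R$, put
\[ W_R(x,y)=1+g(x)+g(y)+R(x,y). \]
We have $W=W_{R_0}$ for a centred kernel $R_0$ with $\|R_0\|_\infty\le3\eta$.

\medskip\noindent\emph{Expansion.}
Expand $\prod_{ab\in E(H)}W_R(x_a,x_b)$ into $4^m$ monomials. The \emph{order} of a monomial is the number of its factors $g$ plus twice the number of its factors $R$. To compute $D_jW_R$, we choose a sequence of $j$ distinct variables as \emph{roots}, average each monomial over the other variables, centre it in the roots, sum over all choices, and divide by $j!$. A monomial contributes only if it involves every root, and then its order is at least $j$. If the order is exactly $j$, then it involves each root once and no other variable, so averaging and centring leave it unchanged.

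The monomial $g(x_a)g(x_b)$ arises from two distinct edges, one at $a$ and one at $b$. Summing over $a<b$, there are $\sigma_2-m$ such monomials. Similarly there are $\sigma_3-\sigma'$ monomials $g(x_a)g(x_b)g(x_c)$, and $\sigma'$ monomials $R(x_a,x_b)g(x_c)$, with $a,b,c$ distinct. With $\theta=\sigma_2/m-1\ge0$, we obtain
\begin{align}
D_2W_R(x,y)&=m\big(R(x,y)+\theta g(x)g(y)\big)+\mathcal{E}_2(R),\label{eq_D2}\\
D_3W_R(x,y,z)&=(\sigma_3-\sigma')g(x)g(y)g(z)\notag\\
&\qquad+\frac{\sigma'}3\big(R(x,y)g(z)+R(x,z)g(y)+R(y,z)g(x)\big)+\mathcal{E}_3(R),\label{eq_D3}
\end{align}
where $\mathcal{E}_j(R)$ is the contribution of the monomials of order greater than $j$.

Let $\mathcal{R}$ be the set of centred kernels with $|R(x,y)|\le(\theta+1)w(x)w(y)$ for all $x,y$. Its members are bounded by $3\eta$. For $R\in\mathcal{R}$, a monomial of order greater than $j$ which involves the roots $x_1,\ldots,x_j$ is $O(\eta\,w(x_1)\cdots w(x_j))$. This bound survives averaging over the other variables. It also survives centring, because $\E w\le2w(x)$. Thus
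\begin{equation}\label{eq_pointwise}
|\mathcal{E}_j(R)(x_1,\ldots,x_j)|=O\big(\eta\,w(x_1)\cdots w(x_j)\big)\qquad\text{for }R\in\mathcal{R}.
\end{equation}
Next, a monomial of order at least three which contains a factor $R$ contains a further factor $g$ or $R$. Replacing one factor at a time and using the counting lemma, we get
\begin{equation}\label{eq_lip}
\cut{\mathcal{E}_2(R)-\mathcal{E}_2(R')}=O(\eta)\cut{R-R'}\le\tfrac12\cut{R-R'}
\end{equation}
for all centred kernels $R,R'$ bounded by $3\eta$.

\medskip\noindent\emph{Solving $D_2=0$.}
Define
\[ \Phi(R)=R-D_2W_R/m=-\theta g(x)g(y)-\mathcal{E}_2(R)/m, \]
which is again a centred kernel. By \eqref{eq_pointwise} and \eqref{eq_lip}, $\Phi$ maps the nonempty compact set $\mathcal{R}$ into itself and is a contraction in the cut norm. Let $R_*\in\mathcal{R}$ be its fixed point, and let $W_*=W_{R_*}$. Then
\[ \cut{R_0-R_*}\le\cut{R_0-\Phi(R_0)}+\cut{\Phi(R_0)-\Phi(R_*)}\le\Delta(W)+\tfrac12\cut{R_0-R_*}. \]
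Hence $\cut{W-W_*}\le2\Delta(W)$. As $\E|W_*-1|=O(\gamma)$, it follows that
\begin{equation}\label{eq_gamma}
\cut{W-1}=O(\gamma+\Delta(W)).
\end{equation}

\medskip\noindent\emph{Bounding $\gamma$.}
By \eqref{eq_pointwise}, $R_*(x,y)=-\theta g(x)g(y)+O(\eta\,w(x)w(y))$. So \eqref{eq_D3} becomes
\[ D_3W_*(x,y,z)=\Big(\sigma_3-\frac{\sigma_2\sigma'}m\Big)g(x)g(y)g(z)+O\big(\eta\,w(x)w(y)w(z)\big). \]
Multiply by the signs of $g(x)$, $g(y)$ and $g(z)$, and average. By Claim \ref{claim_cubic}, we find that $\Delta(W_*)=\Omega(\gamma^3)$. On the other hand, $\Delta(W_*)=O(\Delta(W))$ by Lemma \ref{lem_basic}. Since $\Delta(W)=O(1)$, the first assertion follows from \eqref{eq_gamma}.

For the second, note that the only monomials of order one or two whose average may be nonzero are the squares $g(x_a)^2$, and that $g(x_a)^2$ occurs $\binom{d_a}2$ times. For $R=R_*$, every monomial of higher order has average $O(\eta\,\E w^2)=O(\eta\,\E g^2)$. If some $d_a\ge2$, then
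\[ t(W_*)=1+\Big(\sum_a\binom{d_a}2+O(\eta)\Big)\E g^2\ge1+\frac{\gamma^2}2. \]
It remains to use $t(W)=t(W_*)+O(\Delta(W))$ and \eqref{eq_gamma}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm_base}]
Take $W_2$ from Lemma \ref{lem_smooth}, and let $u_2=\E W_2$. Then $u_2=1+O(\eta)$ and $u_2=u+O(\Delta(W))$. If $\eta$ is small enough, Lemma \ref{lem_local} applies to $W_3=W_2/u_2$. By Lemma \ref{lem_basic} and homogeneity, we have $\Delta(W_3)=O(\Delta(W))$ and
\[ t(W)=u^mt(W_3)+O(\Delta(W)),\qquad \cut{W-u}=u\cut{W_3-1}+O(\Delta(W)). \]
Both assertions follow.
\end{pf}

\section{General Graphs}\label{sec_general}

\subsection{Upper bounds}

To apply Theorem \ref{thm_base} we must delete the vertices of atypical degree, and so we need to know how many there are. Such vertices already appear in the work of Huang and Lee, whose equations allow one exceptional class in a regular partition \cite[Lemma 3.5]{HL}. We show that a set of atypical vertices which is large compared with $\Delta(W)^{1/\kappa}$ produces a solution of the system in Definition \ref{dfn_kappa}. Throughout this section, $\kappa=\kappa(H,p)$.

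\begin{lemma}\label{lem_atypical}
For every $\eta>0$ there are $\varepsilon_0,C>0$ such that the following holds. If $W$ is a kernel on $V$ with values in $[0,1/p]$ and $\cut{W-1}\le\varepsilon_0$, then the set $S=\{x:|\deg(x)-1|\ge\eta\}$ has measure at most $C\Delta(W)^{1/\kappa}$.
\end{lemma}
\begin{pf}
Suppose not. Then there is a sequence of kernels with $S\ne\emptyset$, $\cut{W-1}=o(1)$ and $\Delta(W)=o((|S|/|V|)^\kappa)$. Split $[0,1/p]$ into equal intervals whose number tends to infinity sufficiently slowly, and take the interval containing $\deg(x)$ for the largest number of $x\in S$. After passing to a subsequence, we obtain a fixed $s\in[0,1/p]$ with $s\ne1$, and sets $X\subset S$ of measure $\mu>0$, such that
\[ \Delta(W)=o(\mu^\kappa),\qquad \deg(x)=s+o(1)\ \text{ uniformly for }x\in X. \]

We first show that $W-s$ has cut norm $o(1)$ as a function on $X\times V$. Fix $\beta>0$. For a set $Y\subset V$ of measure at least $\beta$, let $\deg_Y(x)=\E_{y\in Y}W(x,y)$, and let $\rho_Y(x)$ be the average of $\Psi(x,y_2,\ldots,y_k)$ over $y_2,\ldots,y_k\in Y$. The following estimates are uniform in $Y$. By the counting lemma,
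\begin{equation}\label{eq_rho}
\rho_Y(x)=P(\deg_Y(x))+o(1)\ \text{ uniformly in }x\in V,\qquad\text{where }P(z)=\frac1k\sum_az^{d_a}.
\end{equation}
By \eqref{eq_additive}, there is a number $b_Y$ such that
\[ \E_{x\in V}|\rho_Y(x)-\rho_V(x)-b_Y|=O(\beta^{1-k}\Delta(W))=o(\mu). \]
Since $\E_{x\in V}|\deg_Y(x)-1|\le\cut{W-1}/\beta$, we see from \eqref{eq_rho} that $\E_{x\in V}|\rho_Y(x)-\rho_V(x)|=o(1)$. So $b_Y=o(1)$. Restricting the last display to $X$ and using \eqref{eq_rho} again gives
\[ \E_{x\in X}|P(\deg_Y(x))-P(s)|=o(1). \]
As $P$ is continuous and strictly increasing on $[0,1/p]$, it follows that $\E_{x\in X}|\deg_Y(x)-s|=o(1)$. Hence for every set $Y\subset V$, whatever its measure,
\[ \E_{x\in X}\big|\E_{y\in V}(W(x,y)-s)1_Y(y)\big|\le\beta/p+o(1). \]
Since $\beta$ was arbitrary, this proves our assertion.

For $2\le j\le\kappa$, the restriction of $D_jW$ to $X^j$ has cut norm at most $\Delta(W)/\mu^j=o(1)$. We compute this restriction in another way. Consider $\Psi_i$ as a function on $X^i$. By the counting lemma, up to an error of $o(1)$ in the cut norm, we may replace $W$ by $1$ on each edge joining two averaged variables, and by $s$ on each edge joining an averaged variable to a variable in $X$. This turns $\Psi_0$, $\Psi_1(x)$ and $\Psi_2(x,y)$ into $a_0$, $a_1$ and $a_2(s,W(x,y))$. Therefore the function $c_2(s,W(x,y))$ has cut norm $o(1)$ on $X^2$.

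By \eqref{eq_c2}, $c_2(s,\cdot)$ is an affine function. Its slope can vanish only if $s=0$, and in that case it is a positive constant, which we have just excluded. So it has a unique root $v$, and $W-v$ has cut norm $o(1)$ on $X^2$. In particular $v\in[0,1/p]$.

We may now also replace $W$ by $v$ on the edges joining two variables in $X$. Thus $\Psi_i$ is within $o(1)$ of the constant $a_i(s,v)$ in the cut norm on $X^i$. By \eqref{eq_cj}, $D_jW$ is within $o(1)$ of $c_j(s,v)$ on $X^j$. It follows that $c_2(s,v)=\cdots=c_\kappa(s,v)=0$, contrary to the definition of $\kappa$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm_main} (upper bounds)]
Let $W$ be the kernel of $G$, and put $\delta'=\delta+1/n$ and $\varepsilon=\cut{W-1}$. By Lemma \ref{lem_defect}, $t(W)=1+O(\delta')$ and $\Delta(W)=O(\delta')$. Summing \eqref{eq_additive} over the product of the parts of a balanced $k$-cut and using $\E h=0$, we see that $G$ is $O(\delta')$-close to satisfying $\mathcal{C}_H(k)$. By enlarging $C$, we may assume that $\delta'$ is smaller than any given constant. By Theorem \ref{thm_WWY}, we may then assume the same of $\varepsilon$.

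Let $\eta$ be the constant of Theorem \ref{thm_base}, and let $\mu$ be the measure of $S=\{x:|\deg(x)-1|\ge\eta/2\}$. Since $\E|\deg-1|\le\varepsilon$, we have $\mu=O(\varepsilon)$. Let $W'$ be the restriction of $W$ to the complement of $S$, and let $u=\E W'$. The restriction changes each degree by $O(\mu)$, and $\cut{W'-1}\le4\varepsilon$. So Theorem \ref{thm_base} applies to $W'$. Moreover $\Delta(W')=O(\delta')$ by Lemma \ref{lem_basic}.

Clearly $\cut{W-u}\le\cut{W'-u}+O(\mu)$. Also $u^m=t(W)+O(\cut{W-u})$, which gives $|u-1|=O(\delta'+\cut{W-u})$. Altogether,
\begin{equation}\label{eq_final}
\varepsilon=O\big(\cut{W'-u}+\mu+\delta'\big).
\end{equation}

(i) We have $\cut{W'-u}=O(\delta'^{1/3})$ by Theorem \ref{thm_base}, and $\mu=O(\delta'^{1/\kappa})$ by Lemma \ref{lem_atypical}. Since $\kappa\ge3$, the bound follows from \eqref{eq_final}.

(ii) Now $\E W=1+O(\delta')$. From $(1-\mu)^2u=\E W-2\E[1_S\deg]+O(\mu^2)$ we get
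\[ u^m=1-2m\,\E[1_S(\deg-1)]+O(\mu^2+\delta'). \]
Split the average defining $t(W)$ according to the variables which lie in $S$. The tuples with two or more such variables contribute $O(\mu^2)$. For fixed $x_a=x$, the average over the other variables is $\deg(x)^{d_a}+O(\varepsilon)$. As $t(W')=1+O(\varepsilon)$, we obtain
\[ t(W)=(1-\mu)^kt(W')+\sum_a\E[1_S\deg^{d_a}]+O(\varepsilon\mu)=t(W')+\sum_a\E[1_S(\deg^{d_a}-1)]+O(\varepsilon\mu). \]
Apply the second part of Theorem \ref{thm_base} to $t(W')$, and use $\sum_ad_a=2m$. This gives
\[ t(W)-1\ge c\cut{W'-u}^2+\sum_a\E\big[1_S\big(\deg^{d_a}-1-d_a(\deg-1)\big)\big]-O(\varepsilon\mu+\delta'). \]
For $z\ge0$, the quantity $z^d-1-d(z-1)=(z-1)^2\sum_{i=0}^{d-2}(d-1-i)z^i$ is zero if $d\le1$, and is at least $(z-1)^2$ if $d\ge2$. So the sum over $a$ is at least $\eta^2\mu/4$, and it absorbs the term $O(\varepsilon\mu)$. We conclude that $\cut{W'-u}^2+\mu=O(\delta')$, and \eqref{eq_final} completes the proof.
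\end{pf}

\subsection{Lower bounds}

Both examples are random graphs with independent edges. A single edge lies in $O(n^{k-2})$ copies of $H$. By the bounded differences inequality \cite{McD}, the number of copies crossing a given cut is within $n^{k-1/4}$ of its expectation with probability $1-e^{-\Omega(n^{3/2})}$. There are at most $r^n$ cuts, and the same reasoning applies to the numbers $e(U)$. It therefore suffices to compute expectations.

\begin{pf}[Proof of Theorem \ref{thm_main} (tightness)]
(i) By the minimality of $\kappa$, there are $s,v\in[0,1/p]$ with $s\ne1$ and $c_2=\cdots=c_{\kappa-1}=0$. Let $q>0$ be small, let $\lambda=(1+c_1q)^{-1/m}$, and let $S$ be a set of $\lfloor qn\rfloor$ vertices. Join a pair with $0$, $1$ or $2$ vertices in $S$ with probability $\lambda p$, $\lambda ps$ or $\lambda pv$. These numbers are at most $1$. Indeed, if $s>1$ then $\lambda<1$. If $s<1$, then $c_2=0$ and \eqref{eq_c2} give $v<s^2$, so all three are at most $\lambda p=p+O(q)$.

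Take a balanced cut, and let $q_i$ be the fraction of its $i$-th part which lies in $S$. The $q_i$ have average $q+o(1)$, and each of them is $O(q)$. Let $M_j$ be the average of $q_{i_1}\cdots q_{i_j}$ over distinct indices. Expanding as in \eqref{eq_Lambda}, the expected number of crossing copies divided by $p^m(r)_k(n/r)^k$ is
\[ \lambda^m\Big(1+\sum_{j=1}^kc_jM_j\Big)+o(1)=\lambda^m\big(1+c_1q+O(q^\kappa)\big)+o(1)=1+O(q^\kappa)+o(1). \]
The density between $S$ and its complement is $\lambda ps+o(1)$, which is bounded away from $p$. Comparing the numbers of edges in $S$, in its complement and in the whole graph gives $\disc(G)=\Omega(q)$. Now take $q$ to be a small constant multiple of $\delta^{1/\kappa}$.

(ii) We use a perturbation of the kind found by Chung and Graham \cite{CG}. Let $\varphi$ equal $1$ on $\lfloor n/2\rfloor$ vertices and $-1$ on the others. Join $x$ and $y$ with probability $p(1+\tau\varphi(x)+\tau\varphi(y))$, where $\tau>0$ is small. In the expected number of copies crossing a balanced cut, the coefficient of $\tau$ is a constant multiple of $n^{k-1}\sum_x\varphi(x)$, up to an error $O(n^{k-1})$. So the graph is $(O(\tau^2)+o(1))$-close to satisfying $\CH$, while the set $\{\varphi=1\}$ shows that $\disc(G)\ge p\tau/4-o(1)$. The density is $p+o(1)$, and changing $o(n^2)$ edges makes $e(G)=\lfloor p\binom n2\rfloor$. Take $\tau$ to be a small constant multiple of $\delta^{1/2}$.
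\end{pf}

\section{Values of the Exponent}\label{sec_values}

\subsection{Cliques, matchings and the claw}

\begin{pf}[Proof of Theorem \ref{thm_values}(i) and (ii)]
For $K_k$ we have $a_i=s^{i(k-i)}v^{\binom i2}$, so $a_2^3=a_1^3a_3$. Suppose that $c_2=c_3=0$, that is, $a_i=1+ib$ for $i\le3$. Then
\[ 0=(1+b)^3(1+3b)-(1+2b)^3=b^3(2+3b). \]
As $1+3b=a_3\ge0$, we get $b=0$ and $s=1$.

If $H$ has maximum degree one, then $\Lambda_{s,v}(q)$ is the $m$-th power of a polynomial of degree at most two. So $c_2=c_3=0$ implies that the cubic coefficient $\binom{1/m}3c_1^3$ of $(1+c_1q)^{1/m}$ vanishes. Hence $c_1=0$ and $s=1$.

For $K_{1,3}$ we have $\Lambda_{s,v}(q)=(1-q)(1+(s-1)q)^3+q(s+(v-s)q)^3$, and thus
\[ c_2=3(s-1)(s-2)+3s^2(v-s),\qquad c_3=(s-1)^2(s-4)+3s(v-s)^2. \]
The equation $c_2=0$ says that $s\ne0$ and $v=s-(s-1)(s-2)/s^2$. Substituting gives
\[ c_3=(s-1)^3(s^3-3s^2-12)/s^3. \]
So the only solution of $c_2=c_3=0$ with $s\ne1$ has $s=s_0$ and $0<v<s_0$. It lies in $[0,1/p]^2$ exactly when $p\le1/s_0$. Since $3\le\kappa\le4$, this proves (ii).
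\end{pf}

\subsection{Graphs with a large exponent}

It remains to prove Theorem \ref{thm_values}(iii). Fix $J\ge3$ and a positive even integer $N$ such that $s=1+1/N\le1/p$, and take $v=0$. From now on, implicit constants depend only on $J$ and $N$, and the number $k$ of vertices of $H$ tends to infinity.

For $A\subset V(H)$, let $d(A)$ be the sum of the degrees in $A$, and call $s^{d(A)}$ the \emph{weight} of $A$. Then $z_j=\binom kja_j$ is the total weight of the independent sets of size $j$. We want $a_0,\ldots,a_J$ to be an arithmetic progression, or equivalently,
\begin{equation}\label{eq_target}
z_j=z_j^*:=\binom{k-1}j+(z_1-k+1)\binom{k-1}{j-1}\qquad\text{for }2\le j\le J.
\end{equation}
We will build a graph with many switches, each of which changes one digit of one $z_j$ in base $s$ and leaves $z_1,\ldots,z_{j-1}$ alone. Put $Q=4N^2$, and let $\langle a,b\rangle$ be the set of integer combinations of $s^a,s^{a+1},\ldots,s^b$.

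\begin{lemma}\label{lem_digits}
If $x\in\langle a,b\rangle$ and $N^2s^b\le x\le Qs^b$, then $x=\sum_{t=a}^bn_ts^t$ for some integers $0\le n_t\le Q$.
\end{lemma}
\begin{pf}
Using $(N+1)s^t=Ns^{t+1}$ for $t=a,\ldots,b-1$ in turn, we find a representation with $0\le n_t\le N$ for all $t<b$. These terms have sum between $0$ and $Ns^b/(s-1)=N^2s^b$, so $0\le n_b\le Q$.
\end{pf}

\noindent{\bf Gadgets.}
A \emph{gadget of level $j\ge2$} consists of disjoint cliques $C_1,\ldots,C_j$, called \emph{classes}, each partitioned into \emph{pairs}. Each of $C_3,\ldots,C_j$ is a single pair. Any two pairs in cyclically consecutive classes are joined by a perfect matching, and there are no other edges between classes. Every pair has an integer \emph{label} $D$, which prescribes the degrees of its vertices in $H$. They will both be $D$ if $j\ge3$, and will be $D$ and $D+1$ if $j=2$.

A \emph{switch} is a choice of one pair from each class, and its \emph{position} $t$ is the sum of their labels. Its two states are the two possible matchings between its pairs in $C_1$ and $C_2$. All matchings involving $C_3,\ldots,C_j$ are fixed. For $j\ge3$, the pairs of a switch have two independent transversals in one state (\emph{on}) and none in the other (\emph{off}). For $j=2$, the two non-edges between the pairs have total weight $s^t+s^{t+2}$ in one state (\emph{on}) and $2s^{t+1}$ in the other (\emph{off}).

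\medskip\noindent{\bf Parameters.}
Let
\[ C=14J^4Q^2,\qquad B=JC+1,\qquad K=2JB+4,\qquad \beta=2Qs(N+1). \]
For a large integer $L$, choose $k=(\beta+2)s^L+O(1)$ such that $J!\,(N+1)^{JK}$ divides $k-1$. Put $\ell=\lceil\sqrt k\rceil$, $D_0=5JQ\ell$ and $T_2=k-1+L$. For $3\le j\le J$, let $T_j$ be the largest integer with $Qs^{T_j}\le s^{k-1}\binom{k-1}{j-1}$. Then
\begin{equation}\label{eq_Tj}
s^{T_j}=\Theta(s^kk^{j-1})\qquad\text{for }2\le j\le J.
\end{equation}
In particular $T_j=k+O(\log k)$, and the differences $T_2-k$ and $T_{j+1}-T_j$ tend to infinity.

\medskip\noindent{\bf The graph.}
For each $2\le j\le J$, take one \emph{main gadget} of level $j$, with the following labels.
\begin{itemize}
\item For each integer $0\le a<\ell$, the class $C_1$ has $Q$ pairs with label $D_0+a$.
\item For each integer $b\ge0$ such that $T_j-(j-1)D_0-(\ell-1)-b\ell\ge D_0$, the class $C_2$ has one pair with this label. Its vertices are called \emph{heavy}, and are called \emph{top} vertices if $b<B$.
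\item The pairs $C_3,\ldots,C_j$ have label $D_0$.
\end{itemize}
The prescribed degrees in the heavy pair with index $b$ are at most $k-D_0-b\ell$, so $b<\ell$. The positions of the switches of this gadget cover an interval $[t_j,T_j]$ exactly $Q$ times, where $jD_0\le t_j<jD_0+\ell$. For each $jK\le t<t_j$, take in addition $Q$ \emph{small gadgets} of level $j$, with one pair in each class and with labels $t-(j-1)K,K,\ldots,K$. In total, there are $Q$ switches of level $j$ at every position in $[jK,T_j]$.

Add one more vertex, the \emph{apex}. The apex and the main gadgets have fewer than $D_0$ vertices together, and the small gadgets have at most $12J^4Q^2\ell$. So far we have used at most $(C-1)\ell$ vertices. The remaining ones, $u_1,\ldots,u_{k'}$, form the \emph{bulk}. Now add the following edges.
\begin{enumerate}
\item Join the apex to all other vertices, join all heavy vertices to each other, and join every top vertex to all vertices of the other gadgets.
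\item Join $u_i$ to $u_{i'}$ whenever $0<|i-i'|\le K$.
\item Join each gadget vertex to the initial segment of the bulk which gives it its prescribed degree.
\end{enumerate}

Let us check that the last step is possible. Before it, a vertex of a small gadget has degree at most $4+2JB=K$, a non-top vertex of a main gadget has degree less than $D_0$, and a top vertex has degree at most $C\ell$. So no prescribed degree has been exceeded. The bulk is also long enough. A non-top vertex has prescribed degree at most $k-B\ell\le k'$, and a top vertex joined to the whole bulk would have degree at least $k-D_0$.

The degrees, and the edges added in these three steps, do not depend on the states of the switches. Every degree is at least $K$. Apart from the apex and the heavy vertices, every degree is at most $C\ell$. Finally, $z_1=(1+o(1))s^{k-1}$, since all vertices except the apex have degree at most $k-D_0$.

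\begin{claim}\label{claim_switch}
Let $\omega_2=N^{-2}$, and $\omega_j=2$ for $j\ge3$. Whatever the states of the other switches, turning on a switch of level $j$ and position $t$ leaves $z_1,\ldots,z_{j-1}$ unchanged and increases $z_j$ by $\omega_js^t$.
\end{claim}
\begin{pf}
For $j=2$ the increase is $s^t(s-1)^2$. Let $j\ge3$, and consider the gadget of the switch. The two vertices of any of its pairs have the same degree and the same neighbours outside the gadget. Group the independent sets according to their part outside the gadget and the pairs of the gadget which they meet. The sets in a group have equal weight and meet each class at most once. If they miss a class, then the pairs which they meet are linked into paths by matchings. Each path has exactly two independent transversals, so the size of the group does not depend on the switch. An independent set of size at most $j$ which meets every class is a transversal of a switch, and we gain exactly two such sets, each of weight $s^t$.
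\end{pf}

\begin{claim}\label{claim_size}
Suppose that all switches of level $j$ are off. If $j=2$, then $z_2=(\beta+o(1))s^{T_2}$ and $z_2\in\langle2K,T_2+1\rangle$. If $3\le j\le J$, then $z_j=o(s^{T_j})$ and $z_j\in\langle jK,T_j-1\rangle$. The estimates are uniform in the states of the other switches.
\end{claim}
\begin{pf}
Let $A$ be an independent set of size $j$. It does not contain the apex, it has at most one heavy vertex, and $d(A)\ge jK$. Call $A$ \emph{negligible} if $d(A)\le k-\ell$. The negligible sets have total weight at most $k^Js^{k-\ell}=o(s^k)$. If $A$ has no top vertex, then $d(A)\le k-B\ell+JC\ell$, so $A$ is negligible.

Suppose that $A$ contains a top vertex $x$ of the main gadget of level $i$. Then $A$ consists of vertices of that gadget and of bulk vertices not adjacent to $x$. Since $x$ has degree $k-O(\ell)$, the latter are among the last $O(\ell)$ vertices of the bulk. Their neighbours in the gadgets also have degree $k-O(\ell)$, and there are only $O(1)$ such vertices. Hence these bulk vertices have degree $O(1)$.

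If $A$ misses a class of the gadget, then $d(A)\le T_i-D_0+O(1)$, and $A$ is negligible. Otherwise $i\le j$, and $A$ consists of an independent transversal of a switch and $j-i$ of these bulk vertices. Such sets have $d(A)\le T_i+O(1)$. Summing a geometric series over the positions, their total weight is $O(s^{T_i}\ell^{j-i})$.

If $j\ge3$, then $i=j$ is impossible because the switches are off, and the claim follows from \eqref{eq_Tj}. If $j=2$, then every set which is not negligible is a non-edge of the main gadget of level $2$. These non-edges have $d(A)\le T_2+1$ and total weight $Q\sum_{t=t_2}^{T_2}2s^{t+1}=(\beta+o(1))s^{T_2}$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm_values}(iii)]
The targets $z_j^*$ do not depend on the switches, and $z_j^*=(1+o(1))s^{k-1}\binom{k-1}{j-1}$. By the choice of $k$, both binomial coefficients in \eqref{eq_target} are divisible by $(N+1)^{jK}=N^{jK}s^{jK}$. As $z_1\in\langle0,k-1\rangle$, it follows that $z_j^*\in\langle jK,T_j-1\rangle$.

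Start with all switches off, and treat the levels $j=2,\ldots,J$ in this order. When we reach level $j$, put $x=(z_j^*-z_j)/\omega_j$. By Claim \ref{claim_size}, we have $x\in\langle jK,T_j\rangle$. Here we use $Ns^{T_2+1}=(N+1)s^{T_2}$ if $j=2$, and $s^t/2=(N/2)(s^{t+1}-s^t)$ if $j\ge3$. The same claim gives $x=(2+o(1))N^2s^{T_2}$ if $j=2$. If $j\ge3$, then together with the choice of $T_j$ and $s\le3/2$ it gives
\[ (2-o(1))N^2s^{T_j}\le x\le(3+o(1))N^2s^{T_j}. \]
So for large $k$, Lemma \ref{lem_digits} expresses $x$ as $\sum_{t=jK}^{T_j}n_ts^t$ with $0\le n_t\le Q$. Turn on $n_t$ switches of level $j$ at each position $t$. By Claim \ref{claim_switch}, this makes $z_j=z_j^*$ and preserves $z_1,\ldots,z_{j-1}$.

The final graph $H$ satisfies \eqref{eq_target}. Thus $c_2(s,0)=\cdots=c_J(s,0)=0$ with $1<s\le1/p$, and $\kappa(H,p)>J$.
\end{pf}

\section{Concluding Remarks}

We have determined, up to a constant factor, how far from quasi-random a large graph can be if it nearly satisfies a balanced cut property. The proof separates two sources of irregularity. Small deviations of the degrees are always detected at third order, by Claim \ref{claim_cubic}. A small set of vertices with very atypical degrees can stay hidden up to order $\kappa(H,p)$. When $H$ has two incident edges, such a set shifts the density of $H$ relative to the edge density at first order. This is why prescribing the density gives the same exponent for all these graphs.

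The constant $C$ in Theorem \ref{thm_main} is not explicit, since both Theorem \ref{thm_WWY} and Lemma \ref{lem_atypical} rely on compactness. It would be interesting to know whether, for cliques, it can be taken to be polynomial in $1/p$.

Finally, the graphs built in Section \ref{sec_values} are very large compared with $J$, while the only general upper bound we have is $\kappa(H,p)\le k$.

\begin{ques}
For fixed $p$, how fast does the maximum of $\kappa(H,p)$ over all $k$-vertex graphs $H$ with at least two edges grow with $k$? Is $\kappa(H,p)$ bounded on the class of trees?
\end{ques}

\begin{thebibliography}{99}

\bibitem{CG} F.~R.~K. Chung and R.~L. Graham, Quasi-random set systems, \emph{J. Amer. Math. Soc.} 4 (1991), 151--196.

\bibitem{CGW} F.~R.~K. Chung, R.~L. Graham and R.~M. Wilson, Quasi-random graphs, \emph{Combinatorica} 9 (1989), 345--362.

\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, Hereditary quasirandomness without regularity, \emph{Math. Proc. Cambridge Philos. Soc.} 164 (2018), 385--399.

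\bibitem{HHL} H. Hatami, P. Hatami and Y. Li, A characterization of functions with vanishing averages over products of disjoint sets, \emph{European J. Combin.} 56 (2016); arXiv:1411.2314.

\bibitem{HL} H. Huang and C. Lee, Quasi-randomness of graph balanced cut properties, \emph{Random Structures Algorithms} 41 (2012); arXiv:1009.2307.

\bibitem{Jan} S. Janson, Quasi-random graphs and graph limits, \emph{European J. Combin.} 32 (2011), 1054--1083.

\bibitem{JS} S. Janson and V.~T. S\'os, More on quasi-random graphs, subgraph counts and graph limits, \emph{European J. Combin.} 46 (2015); arXiv:1405.6808.

\bibitem{Lov} L. Lov\'asz, \emph{Large Networks and Graph Limits}, American Mathematical Society, 2012.

\bibitem{McD} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics, 1989}, Cambridge University Press, 148--188.

\bibitem{SY} A. Shapira and R. Yuster, The quasi-randomness of hypergraph cut properties, \emph{Random Structures Algorithms} 40 (2012); arXiv:1002.0149.

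\bibitem{SS} M. Simonovits and V.~T. S\'os, Hereditarily extended properties, quasi-random graphs and not necessarily induced subgraphs, \emph{Combinatorica} 17 (1997), 577--596.

\bibitem{Tho} A. Thomason, Pseudo-random graphs, in \emph{Random Graphs '85}, North-Holland, 1987, 307--331.

\bibitem{WWY} G. Wang, L. Wang and J. Yue, Quasirandomness from balanced and repeated subgraph counts, arXiv:2610.28124 (2026).

\bibitem{Yue} J. Yue, Linear hereditary quasirandomness, arXiv:2610.39317 (2026).

\end{thebibliography}

\end{document}
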